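# Onsager's conjecture for the Euler equations with transport noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $1/3$ is the critical Hölder exponent for energy conservation in the three-dimensional Euler equations with smooth Stratonovich transport noise. Above it, weak solutions conserve energy almost surely. Below it, there are global probabilistically strong solutions whose energy follows a prescribed profile up to a large stopping time. Moreover, every Hölder continuous initial datum generates a continuum of solutions with different laws. We first remove the noise by means of its flow of diffeomorphisms, corrected by an operator of order zero, and estimate this transformation in Hölder norms in time. We then apply convex integration to the resulting equation with random coefficients.

## 1. Introduction

Smooth solutions of the incompressible Euler equations
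$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla\pi=0,\qquad \operatorname{div}u=0\tag{1.1}$$
on $\mathbb T^3$ conserve kinetic energy. Onsager [19] predicted that this persists for weak solutions of class $C^\theta$ in space if $\theta>1/3$, and can fail if $\theta<1/3$. The first assertion was proved by Constantin, E and Titi [4], after work of Eyink [8]. The convex integration programme of De Lellis and Székelyhidi [6] led to Isett's proof of the second [15]. Buckmaster, De Lellis, Székelyhidi and Vicol [3] then showed that the energy can be prescribed.

A common model for advection by unresolved scales is
$$du+\operatorname{div}(u\otimes u)\,dt+\sum_{k=1}^m(\sigma_k\cdot\nabla)u\circ dB^k+\nabla d\pi=0,\qquad\operatorname{div}u=0,\tag{1.2}$$
with divergence-free fields $\sigma_k$. This noise formally conserves energy along every path, so Onsager's question makes sense without change. It is also known to have regularizing effects on linear transport [9] and on the Navier–Stokes equations [1], so one may ask whether it moves the threshold.

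The closest earlier work is by Hofmanová, Lange and Pappalettera [13]. They combined a flow transformation with the scheme of [6] to obtain global probabilistically strong solutions of (1.2) in $C^\vartheta$ for a small $\vartheta>0$. They prescribed the energy up to a stopping time and proved non-uniqueness for certain initial data. Gess and Lasarzik [11] treated arbitrary data in a weaker, measure-valued sense. For additive noise the exponent $1/3$ was reached by Lü, Lü and Zhu [18]. To our knowledge the threshold for (1.2) has remained open. Here we prove that it is $1/3$ for every choice of smooth $\sigma_k$, and that uniqueness in law fails below it for every Hölder continuous datum.

Our strategy is the one that Heida and Röger [12], building on [17, 20], used for an Allen–Cahn equation with transport noise. One pulls the equation back by the flow
$$d\varphi_{s,t}=\sum_k\sigma_k(\varphi_{s,t})\circ dB^k_t,\qquad\varphi_{s,s}=\mathrm{id},\tag{1.3}$$
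controls this flow in spaces with Hölder continuity in time, and argues deterministically from then on.

For (1.2), composition with $\varphi$ does not suffice, because the pressure keeps a martingale part. We therefore add an operator of order zero which removes the noise exactly. We construct it in a Banach algebra whose norm also controls commutators with vector fields. Each wave of the convex integration scheme lives only for a short time $\tau$, during which the transformation is within $O(\tau^{2/5})$ of the identity. This makes the errors caused by the noise no larger than the deterministic ones.

Several ingredients are borrowed. Gluing is due to [15]; we use the form of [3], run forward in time as in [18]. Mikado flows come from [5], and cutoffs that overlap in time but not in space from [3]. Arbitrary Hölder data were treated for (1.1) in [16]. Continuation along stopping times follows [14]. The smooth dependence of the conjugated Leray projection on the diffeomorphism goes back to [7].

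Section 2 states the results, and Section 3 collects analytic tools. Section 4 constructs the transformation. Section 5 contains the iteration and the proofs of the main theorems.

## 2. Notation and main results

Let $\mathbb T^3=\mathbb R^3/2\pi\mathbb Z^3$ carry normalized Lebesgue measure, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ product. For an integer $s\ge0$, $\|\cdot\|_s$ is the full $C^s$ norm. For non-integer $s>-1$ it is the norm of the Hölder–Besov space $C^s=B^s_{\infty,\infty}$. Repeated coordinate and noise indices are summed.

We put $Q=\nabla\Delta^{-1}\operatorname{div}$ and $P=\mathrm{Id}-Q$. For a smooth solenoidal field $u$ we define
$$L_u=P(u\cdot\nabla)P+Q(u\cdot\nabla)Q.$$
This operator is skew-symmetric, commutes with $P$ and annihilates constants. For solenoidal $f$ we have $L_uf=P(u\cdot\nabla f)$.

### 2.1. Solutions

**Assumption 2.1.** The fields $\sigma_1,\dots,\sigma_m$ are smooth and solenoidal. The process $B$ is an $m$-dimensional Brownian motion with respect to a filtration satisfying the usual conditions. We write $L_k=L_{\sigma_k}$.

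**Definition 2.2.** A *solution* of (1.2) is an adapted solenoidal process $u$ with weakly continuous paths in $L^2$ such that, for every smooth solenoidal $\zeta$,
$$d\langle u,\zeta\rangle=\langle u\otimes u,\nabla\zeta\rangle\,dt+\langle u,L_k\zeta\rangle\,dB^k+\tfrac12\langle u,L_kL_k\zeta\rangle\,dt.\tag{2.1}$$
It is *probabilistically strong* if it is adapted to the augmented filtration of $B$.

### 2.2. Hölder estimates for the flow of the noise

Fix $\gamma=2/5$. By a *rough path* we mean a geometric $\gamma$-Hölder rough path $\mathbf B=(B,\mathbb B)$; see [10]. Its size on an interval $J$ is
$$\|\mathbf B\|_J=\sup_{s<t\text{ in }J}|t-s|^{-\gamma}\big(|B_{s,t}|+|\mathbb B_{s,t}|^{1/2}\big).$$
Brownian motion is lifted by $\mathbb B^{lk}_{s,t}=\int_s^tB^l_{s,r}\circ dB^k_r$.

For $\alpha\in(0,1)$ and integers $n\ge-1$ set
$$\mathcal N_n(u,f)=\|u\|_{1+\alpha}\|f\|_{n+\alpha}+\mathbf 1_{n\ge2}\|u\|_{n+\alpha}\|f\|_{1+\alpha}.$$
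For $N\ge2$, let $\mathcal A_N$ consist of the linear operators $G$ on vector fields that are bounded on $C^{n+\alpha}$ for $-1\le n\le N$ and satisfy
$$\|[G,u\cdot\nabla]f\|_{n+\alpha}\le C\mathcal N_n(u,f),\qquad-1\le n\le N,\tag{2.2}$$
for all smooth solenoidal $u$ and all $f\in C^{N+\alpha}$. The norm of $G$ is the largest of these operator norms plus the best constant in (2.2).

**Theorem 2.3.** *Let $\|\mathbf B\|_{[0,T]}\le K$. For $0\le s\le t\le T$ there are smooth volume-preserving diffeomorphisms $\varphi_{s,t}$ and automorphisms $G_{s,t}$ of $C^\infty(\mathbb T^3;\mathbb R^3)$, depending measurably on $\mathbf B|_{[s,t]}$, such that*
$$V_{s,t}f:=G_{s,t}(f\circ\varphi_{s,t})$$
*has the following properties.*

*(a) $V_{r,t}=V_{r,s}V_{s,t}$. Each $V_{s,t}$ is orthogonal in $L^2$, commutes with $P$ and fixes constants. The maps $(t,f)\mapsto V_{s,t}^{\pm1}f$ are continuous in $C^\infty$.*

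*(b) For all $N,\alpha$ there are $h\in(0,1]$ and $C$, depending only on $N,\alpha,K,\sigma$, such that*
$$\|\varphi_{s,t}^{\pm1}-\mathrm{id}\|_{N+3}+\|G_{s,t}^{\pm1}-\mathrm{Id}\|_{\mathcal A_N}\le C|t-s|^\gamma\qquad\text{if }t-s\le h.\tag{2.3}$$

*(c) For smooth $\zeta$ we have, in every $C^n$,*
$$V_{s,t}\zeta=\zeta+B^k_{s,t}L_k\zeta+\mathbb B^{lk}_{s,t}L_lL_k\zeta+O(|t-s|^{3\gamma}).$$

The proof is in Section 4. We abbreviate $V_t=V_{0,t}$.

### 2.3. The Onsager theorem for (1.2)

**Theorem 2.4.** *(a) Let $1/3<\theta<1$. If a solution belongs to $L^3(0,T;C^\theta)$ almost surely, then almost surely $\|u(t)\|_{L^2}=\|u(0)\|_{L^2}$ for all $t\le T$.*

*(b) Let $0<\theta<1/3$, $T>0$, $p\in(0,1)$ and $e\in C^1([0,T];(0,\infty))$. There are a stopping time $\mathfrak t\in(0,T]$ with $\mathbb P(\mathfrak t=T)\ge p$ and a probabilistically strong solution, with deterministic initial value and paths in $C([0,\infty);C^\theta)$, such that almost surely*
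$$\|u(t)\|_{L^2}^2=e(t)\qquad\text{for }0\le t\le\mathfrak t.$$

For strictly decreasing $e$, this solution dissipates energy on $[0,\mathfrak t]$ with probability one. We make no claim about the endpoint $\theta=1/3$.

**Theorem 2.5.** *Let $0<\theta<\theta'\le1/3$, and let $u^{\rm in}\in C^{\theta'}$ be solenoidal. There is a continuum of probabilistically strong solutions with initial value $u^{\rm in}$, paths in $C([0,\infty);C^\theta)$ and pairwise different laws.*

No energy inequality is imposed in Theorem 2.5. Both theorems are proved in Section 5.

## 3. Preliminaries

### 3.1. Function spaces

We use the usual product, composition and interpolation inequalities in Hölder spaces. We also use that a smooth homogeneous Fourier multiplier of integer order $j$ maps $C^{s+j}$ to $C^s$ for non-integer $s$; see [2] and the appendices of [3].

The norm $\|f\|_{\alpha-1}$ is equivalent to $\inf\{\|f_0\|_\alpha+\|F\|_\alpha:f=f_0+\operatorname{div}F\}$. Consequently
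$$|\langle f,g\rangle|\lesssim\|f\|_{\alpha-1}\|g\|_1,\qquad\|gf\|_{\alpha-1}\lesssim\|g\|_{1+\alpha}\|f\|_{\alpha-1}.\tag{3.1}$$
A volume-preserving diffeomorphism $Y$ satisfies Piola's identity
$$(\operatorname{div}F)\circ Y=\operatorname{div}\big((DY)^{-1}F\circ Y\big).\tag{3.2}$$
Thus composition with $Y$ is bounded on $C^{\alpha-1}$ in terms of $\|DY\|_\alpha$.

Fix a smooth radial $\varsigma$ with $\varsigma=1$ on the unit ball and support in the ball of radius $2$. Let $S_\ell$ be the multiplier with symbol $\varsigma(\ell\,\cdot)$. For $\ell\le1$ and $-1<s\le s'$,
$$\|S_\ell f\|_{s'}\lesssim\ell^{s-s'}\|f\|_s,\qquad\|f-S_\ell f\|_s\lesssim\ell^{s'-s}\|f\|_{s'}.\tag{3.3}$$

### 3.2. Commutators

**Lemma 3.1.** *Let $u$ be smooth and solenoidal, and put $A_u=L_u-u\cdot\nabla$. Then*
$$A_u=P(Du)^TQ-Q(Du)P,\qquad\|A_uf\|_{n+\alpha}\lesssim\mathcal N_n(u,f)\quad(n\ge-1).\tag{3.4}$$
*For solenoidal $w$,*
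$$\|w\cdot\nabla u\|_{\alpha-1}\lesssim\|u\|_{1+\alpha}\|w\|_{\alpha-1}.\tag{3.5}$$
*Moreover, $\mathcal A_N$ is a unital Banach algebra containing $P$, and multiplication by matrix fields embeds $C^{N+2}$ continuously into it.*

*Proof.* Write $f=w+\nabla g$ with $w=Pf$. The field $u\cdot\nabla w-(Du)w$ is solenoidal, and $u\cdot\nabla\nabla g+(Du)^T\nabla g$ is a gradient. This gives the formula for $A_u$.

Write $w=w_0+\operatorname{curl}z$, with $w_0$ constant and $|w_0|+\|z\|_\alpha\lesssim\|w\|_{\alpha-1}$. The identities
$$\operatorname{curl}z\cdot\nabla u_j=\operatorname{div}(z\times\nabla u_j),\qquad\big((Du)^T\nabla g\big)_j=\operatorname{div}(g\,\partial_ju)$$
prove (3.5) and the case $n=-1$ of (3.4). The case $n=0$ is the product estimate. For $n\ge1$ we use
$$\operatorname{div}\big((Du)w\big)=\partial_jw_l\,\partial_lu_j,\qquad\operatorname{curl}\big((Du)^T\nabla g\big)=\nabla\partial_lg\times\nabla u_l.$$
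Both expressions are $O(\mathcal N_n(u,f))$ in $C^{n-1+\alpha}$, and $A_uf$ is recovered from them by multipliers of order $-1$.

The norm of $\mathcal A_N$ is submultiplicative by the Leibniz rule for commutators. A Cauchy sequence converges in the operator norms and its commutators converge in $C^{N+\alpha}$, so $\mathcal A_N$ is complete. Since $[P,u\cdot\nabla]=[A_u,P]$, it contains $P$. For a matrix field $F$ we have $[F,u\cdot\nabla]f=-(u\cdot\nabla F)f$, and the product estimates and (3.1) apply. ∎

### 3.3. Oscillating profiles

We use Mikado profiles [5]. Let $\Xi=\{\mathbf e_j\pm\mathbf e_l:1\le j<l\le3\}$. The six matrices $\xi\otimes\xi$, $\xi\in\Xi$, form a basis of the symmetric matrices and sum to $4\,\mathrm{Id}$. Hence there are smooth functions $\Gamma_\xi$ with
$$R=\sum_{\xi\in\Xi}\Gamma_\xi(R)^2\,\xi\otimes\xi\qquad\text{for symmetric $R$ near Id}.\tag{3.6}$$
Choose disjoint closed geodesics in these six directions. In thin tubes around them, choose smooth functions $\psi_\xi$ with disjoint supports and
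$$\xi\cdot\nabla\psi_\xi=0,\qquad\int\psi_\xi=0,\qquad\int\psi_\xi^2=1.$$

**Lemma 3.2.** *Let $\psi$ be smooth with mean zero, and let $\mu\ge8$ and $M\ge1$ be integers. Then*
$$\|(\mathrm{Id}-S_{8/\mu})f\|_{\alpha-1}\lesssim\mu^{\alpha-1}\|f\|_0,\qquad\|S_{8/\mu}(a\,\psi(\mu\,\cdot))\|_\alpha\lesssim\mu^{\alpha-M}\|a\|_M.$$

*Proof.* The first bound is (3.3). The function $(S_{8/\mu}a)\psi(\mu\,\cdot)$ has no frequencies below $3\mu/4$, so $S_{8/\mu}$ annihilates it. In the second bound we may therefore replace $a$ by $a-S_{8/\mu}a$ and apply (3.3) twice. ∎

### 3.4. Rough differential equations

We need the local form of Lyons' continuity theorem.

**Theorem 3.3** ([10, Chapters 7 and 8]). *Let $f_1,\dots,f_m$ be vector fields on a ball around $y_0$ in a Banach space, bounded together with their derivatives up to order four. For every $K$ there are $h,C>0$ with the following property. If $\|\mathbf B\|_{[s,s+h]}\le K$, then $dy=f_k(y)\,d\mathbf B^k$, $y_s=y_0$, has a unique solution on $[s,s+h]$. It satisfies $\|y_t-y_r\|\le C|t-r|^\gamma$ and depends continuously on $\mathbf B$. For smooth $F$ with bounded derivatives on the ball,*
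$$F(y_t)=F(y_0)+B^k_{s,t}(f_kF)(y_0)+\mathbb B^{lk}_{s,t}(f_lf_kF)(y_0)+O(|t-s|^{3\gamma}).$$

## 4. The flow transformation

### 4.1. Proof of Theorem 2.3

For $\varphi$ near the identity in $C^{N+3}$, put $F=(D\varphi)^{-1}$ and
$$Q_\varphi=F^TQ\big(P+QFF^TQ\big)^{-1}QF,\qquad P_\varphi=\mathrm{Id}-Q_\varphi,$$
$$A_k(\varphi)=P_\varphi(D\sigma_k\circ\varphi)^TQ_\varphi-Q_\varphi(D\sigma_k\circ\varphi)P_\varphi.$$
By Lemma 3.1 and the Neumann series, $A_k$ is a smooth $\mathcal A_N$-valued map with bounded derivatives on a small ball.

Suppose that $\varphi$ preserves volume. The operator $Q_\varphi$ is the orthogonal projection onto the fields $F^T\nabla g$, which are exactly the gradients composed with $\varphi$. Since composition with $\varphi$ is orthogonal, $Q_\varphi(f\circ\varphi)=(Qf)\circ\varphi$. By (3.4),
$$A_k(\varphi)(f\circ\varphi)=(A_{\sigma_k}f)\circ\varphi.\tag{4.1}$$

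We apply Theorem 3.3, with $K+1$ in place of $K$, in $(\mathrm{id}+C^{N+3})\times\mathcal A_N$ to the system
$$d\varphi=\sigma_k(\varphi)\,d\mathbf B^k,\qquad dG=GA_k(\varphi)\,d\mathbf B^k,\qquad(\varphi,G)|_{t=s}=(\mathrm{id},\mathrm{Id}).\tag{4.2}$$
After decreasing $h$, both components are invertible and (2.3) holds.

If $B$ is smooth, then $\varphi_{s,t}$ preserves volume, and (4.1) gives $\partial_tV_{s,t}f=\dot B^kV_{s,t}L_kf$. Hence $V_{s,t}^{-1}$ is the solution operator of $\partial_tf+\dot B^kL_kf=0$. Skew-symmetry gives conservation of the $L^2$ norm and uniqueness for this equation. The algebraic statements in (a) follow for smooth $B$.

For general $\mathbf B$, take smooth approximations. On intervals of length at most $h$, their flows converge, and their operators $V_{s,t}^{\pm1}$ converge strongly in $L^2$. Taking finite products, we obtain limits $\varphi_{s,t}$ and $V_{s,t}$ for all $s\le t$. These do not depend on $N,\alpha$, inherit the algebraic properties, and determine $G_{s,t}$. Smoothness and continuity follow from the cocycle identity and from (2.3) for all $N$.

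Finally, let $F_\zeta(\varphi,G)=G(\zeta\circ\varphi)$. At volume-preserving $\varphi$, its derivative along the $k$-th vector field of (4.2) is $F_{L_k\zeta}$. The integral curves of these fields keep $\varphi$ volume-preserving, so this identity can be iterated. The expansion in Theorem 3.3 now gives (c). ∎

### 4.2. The transformed equation

Fix $\mathbf B,N,\alpha$, and let $h$ be as in (2.3). For $t-s\le h$, the operators $V_{s,t}^{\pm1}$ are uniformly bounded on $C^{n+\alpha}$, $-1\le n\le N$.

We call a time-dependent field $w$ on $J=[s,s']$ *regular* if $\tilde w(t):=V_{s,t}w(t)$ belongs to $C^1(J;C^\infty)$. In that case we put
$$\mathcal Dw=V_{s,t}^{-1}\partial_t\tilde w.$$
By the cocycle identity, any earlier base time gives the same $\mathcal D$. This operator commutes with $P$ and obeys the Leibniz rule for scalar functions of time. It also satisfies $\frac d{dt}\|w\|_{L^2}^2=2\langle\mathcal Dw,w\rangle$ and $\frac d{dt}\int w=\int\mathcal Dw$.

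For regular solenoidal $u$, define the residual
$$E(u)=\mathcal Du+P\operatorname{div}(u\otimes u).$$
The transformed form of (1.2) is $E(u)=0$. By (3.1),
$$\Big|\frac d{dt}\|u\|_{L^2}^2\Big|=2|\langle E(u),u\rangle|\lesssim\|E(u)\|_{\alpha-1}\|u\|_1.\tag{4.3}$$
From now on, Hölder norms of time-dependent fields include the supremum over the relevant time interval.

**Lemma 4.1.** *Let $|J|\le h$, and let $u$ be regular and solenoidal on $J$. The field $\hat u=(D\varphi_{s,t})^{-1}u\circ\varphi_{s,t}$ is solenoidal, and $\|\hat u\|_{n+\alpha}\lesssim\|u\|_{n+\alpha}$ for $0\le n\le N$. For regular $w$,*
$$V_{s,t}(\mathcal D+L_u)w=(\partial_t+\hat u\cdot\nabla)\tilde w+Z_u\tilde w,\tag{4.4}$$
*where $\|Z_uf\|_{n+\alpha}\lesssim\mathcal N_n(u,f)$ for $-1\le n\le N$.*

*Proof.* The claims on $\hat u$ follow from (3.2) and (2.3). Since $(u\cdot\nabla w)\circ\varphi=\hat u\cdot\nabla(w\circ\varphi)$, identity (4.4) holds with
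$$Z_u=[G,\hat u\cdot\nabla]G^{-1}+VA_uV^{-1}.$$
Now use (2.2), (2.3) and (3.4). ∎

**Lemma 4.2.** *There is $c>0$ such that the following holds if, in addition, $|J|\,\|u\|_{1+\alpha}\le c$. For smooth $w(s)$ and $g\in C(J;C^\infty)$, the equation $(\mathcal D+L_u)w=g$ has a unique regular solution. It is solenoidal if the data are, and for $-1\le n\le N$,*
$$\|w\|_{n+\alpha}\lesssim\|w(s)\|_{n+\alpha}+|J|\,\|g\|_{n+\alpha}+\mathbf 1_{n\ge2}|J|\,\|u\|_{n+\alpha}\|w\|_{1+\alpha}.\tag{4.5}$$

*Proof.* By (4.4), this is a transport equation for $\tilde w$ with a bounded perturbation. Duhamel's formula and Picard iteration give a unique solution. Repeating this with larger $N$ on shorter subintervals shows that it is regular. Since $Qw$ solves the same equation with data $Qw(s)$ and $Qg$, solenoidality is preserved.

The flow of $\hat u$ preserves volume and has derivative bounded in $C^\alpha$. Composition with it is therefore bounded on $C^{\alpha-1}$, $C^\alpha$ and $C^{1+\alpha}$. For $n\ge2$, differentiate the equation $n$ times and use $\|[\partial^n,\hat u\cdot\nabla]\tilde w\|_\alpha\lesssim\mathcal N_n(u,w)$. In all cases,
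$$\|w\|_{n+\alpha}\lesssim\|w(s)\|_{n+\alpha}+|J|\big(\|g\|_{n+\alpha}+\mathcal N_n(u,w)\big).$$
The first summand of $\mathcal N_n$ is absorbed when $c$ is small. ∎

**Lemma 4.3.** *There is $c'>0$ with the following property. Let $d$ be smooth and solenoidal, $|J|\le h$ and $|J|\,\|d\|_{1+\alpha}\le c'$. Then $E(v)=0$, $v(s)=d$, has a unique regular solenoidal solution on $J$. Its mean and energy are constant, and $\|v\|_{n+\alpha}\lesssim\|d\|_{n+\alpha}$ for $1\le n\le N$.*

*Proof.* Set $v^0=0$ and solve $(\mathcal D+L_{v^j})v^{j+1}=0$ with $v^{j+1}(s)=d$. For small $c'$, induction and (4.5) give
$$\|v^{j+1}\|_{1+\alpha}\le C\|d\|_{1+\alpha},\qquad\|v^{j+1}\|_{n+\alpha}\le C\|d\|_{n+\alpha}+\tfrac12\|v^j\|_{n+\alpha}.$$
The same argument on shorter subintervals bounds every higher norm uniformly in $j$. The difference $y=v^{j+1}-v^j$ solves
$$(\mathcal D+L_{v^j})y=-P\big((v^j-v^{j-1})\cdot\nabla v^j\big).$$
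Thus the iteration contracts in $C(J;L^2)$, and by interpolation it converges in $C(J;C^\infty)$. The same $L^2$ estimate gives uniqueness. The mean is constant because $\mathcal Dv$ has mean zero, and the energy is constant by (4.3). ∎

### 4.3. Return to the stochastic equation

**Lemma 4.4.** *Let $\mathbf B$ be the Brownian rough path. Let $u$ be adapted and solenoidal, with paths in $C([0,\infty);L^2)$. Suppose that almost surely, for all $t$ and all smooth solenoidal $\zeta$,*
$$\langle V_tu(t),\zeta\rangle=\langle u(0),\zeta\rangle+\int_0^t\langle u\otimes u,\nabla V_s^{-1}\zeta\rangle\,ds.\tag{4.6}$$
*Then $u$ is a solution of (1.2).*

*Proof.* Apply $V_s$ to Theorem 2.3(c) and sum over partitions with mesh tending to zero. The remainders vanish because $3\gamma>1$. The quantities $\mathbb B^{lk}_{s,t}-\frac12\delta_{lk}(t-s)$ are martingale increments of variance $O(|t-s|^2)$, so after localization their contribution vanishes in probability. Hence, in $H^3$,
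$$dV_t\zeta=V_tL_k\zeta\,dB^k+\tfrac12V_tL_kL_k\zeta\,dt.$$
By (4.6), $V_tu(t)$ is an adapted, locally Lipschitz path in $H^{-3}$. The product rule for $\langle u,\zeta\rangle=\langle V_tu,V_t\zeta\rangle$ gives (2.1). ∎

## 5. The Onsager theorem for the stochastic Euler equations

### 5.1. A pathwise result

We call a construction *causal* if its output on $[0,t]$ is a Borel function of the initial datum and of $\mathbf B|_{[0,t]}$.

**Proposition 5.1.** *Let $0<\theta<\theta'\le1/3$, $0<t_*<T$ and $K\ge1$. There is $\Lambda_*\ge 1$ with the following property. Let $u^{\rm in}$ be solenoidal and $e_0\in C^1([0,T])$, with*
$$\|\mathbf B\|_{[0,T]}\le K,\qquad\|u^{\rm in}\|_{\theta'}\le K,\qquad K^{-1}\le e_0\le K,\qquad|e_0'|\le K.$$
*Assume either that $\Lambda\ge\Lambda_*$, or that $\Lambda=1$ and $u^{\rm in}=0$. Then there is a causally constructed solenoidal $u\in C([0,T];C^\theta)$ satisfying (4.6), with $u(0)=u^{\rm in}$ and $\|u(t)\|_{L^2}^2=\Lambda e_0(t)$ on $[t_*,T]$.*

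Choose $\beta\in(\theta,\theta')$, then $b\in(1,11/10)$ close to $1$, and then $\varepsilon>0$ such that
$$20\varepsilon<\min\Big\{\beta-\theta,\ \theta'-\beta,\ (b-1)\big(1-\beta(2b+1)\big),\ \frac{1+\theta'}b-1-\beta(2b-1)\Big\}.\tag{5.1}$$
Set $\alpha=\varepsilon/4$, $M=\lceil3/\varepsilon\rceil$, $N=\lceil(M+3)/\varepsilon\rceil$ and $e=\Lambda e_0$. For a large number $\lambda_0$ and $q\ge-1$, put
$$\lambda_q=\lambda_0^{b^q},\qquad\ell_q=\lambda_q^{-1-\varepsilon},\qquad\delta_q=\Lambda(\lambda_1/\lambda_q)^{2\beta},\qquad r_q=\lambda_q^{-2\varepsilon}\delta_{q+1}.$$
Implicit constants may depend on $\sigma,K,T,t_*$ and the exponents, but not on $\lambda_0,\Lambda,q$.

We construct regular solenoidal fields $u_q$ on $[0,T]$, with constant mean, such that
$$u_q(0)=S_{\ell_{q-1}}u^{\rm in},\tag{5.2}$$
$$\|u_q\|_n\le\delta_q^{1/2}\lambda_q^n\qquad(1\le n\le M),\tag{5.3}$$
$$\|E(u_q)\|_{\alpha-1}\le r_q,\tag{5.4}$$
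$$(2K)^{-1}\delta_{q+1}\le e(t)-\|u_q(t)\|_{L^2}^2\le2K\delta_{q+1}\qquad(t_*\le t\le T).\tag{5.5}$$

**Proposition 5.2.** *Let $\lambda_0$ be sufficiently large, independently of $\Lambda\ge1$ and $q\ge0$. From any such $u_q$ one can causally construct $u_{q+1}$ with the same properties at level $q+1$ and*
$$\|u_{q+1}-u_q\|_0\lesssim\delta_{q+1}^{1/2}\lambda_q^\varepsilon.\tag{5.6}$$

We prove this in Section 5.2.

*Proof of Proposition 5.1.* Take $\Lambda_*$ large and $\lambda_0=\max(\Lambda,\Lambda_*)$. Start from $u_0(t)=V_t^{-1}S_{\ell_{-1}}u^{\rm in}$, so that $\mathcal Du_0=0$. Theorem 2.3 and (3.3) give
$$\|u_0\|_n\lesssim\lambda_0^{n(1+\varepsilon)/b},\qquad\|E(u_0)\|_{\alpha-1}+\|u_0\|_{L^2}^2\lesssim\|u^{\rm in}\|_{\theta'}^2.$$
Since $1+\varepsilon<b$, $\delta_0\ge1$ and $\delta_1=\Lambda$, conditions (5.2)–(5.5) hold for $q=0$ in both cases.

Now iterate Proposition 5.2. By (5.3), (5.6) and interpolation,
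$$\|u_{q+1}-u_q\|_\theta\lesssim\delta_{q+1}^{1/2}\lambda_{q+1}^{\theta+\varepsilon},$$
which is summable. Hence $u_q$ converges in $C([0,T];C^\theta)$ to a causal limit $u$. For smooth solenoidal $\zeta$,
$$\frac d{dt}\langle V_tu_q,\zeta\rangle=\langle u_q\otimes u_q,\nabla V_t^{-1}\zeta\rangle+\langle E(u_q),V_t^{-1}\zeta\rangle.$$
Since $r_q\to0$, this gives (4.6). The initial value and the energy follow from (5.2) and (5.5). ∎

### 5.2. Proof of Proposition 5.2

Write $\lambda=\lambda_q$, $\ell=\ell_q$, $r=r_q$, and put
$$\tau=\ell\delta_q^{-1/2},\qquad\mu=\lceil\lambda^{b-\varepsilon}\rceil,\qquad\kappa=(\mu\ell)^{-1},$$
$$\bar r=\lambda^{-\varepsilon}\delta_{q+1},\qquad r_+=\lambda^\varepsilon\kappa(\delta_q\delta_{q+1})^{1/2}.$$
We have $\tau\le\lambda^{\beta-1}\le\lambda^{-2/3}$ and $\kappa\simeq\lambda^{-(b-1-2\varepsilon)}$. For large $\lambda_0$, (5.1) therefore gives $3\tau\le\min(h,t_*)$ and
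$$\tau^\gamma\le\kappa\le(\delta_{q+1}/\delta_q)^{1/2},\qquad\kappa^M\le\mu^{-1},\qquad\ell^{-2\alpha}\le\mu^{2\alpha}\le\lambda^\varepsilon,\qquad\delta_q\le\lambda r.\tag{5.7}$$
It also gives
$$r_+/r_{q+1}\le\lambda^{(b-1)(\beta(2b+1)-1)+6\varepsilon}\le\lambda^{-\varepsilon}.\tag{5.8}$$
It will thus be enough to bound the new residual by $O(r_+)$. Put $t_i=i\tau$. All time intervals are intersected with $[0,T]$.

**Step 1. Exact solutions.** Let $d_0=S_\ell u^{\rm in}$, and let $d_i=S_\ell u_q(t_i)$ for $i\ge1$. By (3.3), (5.3) and $\ell^{\theta'-1}\le\delta_q^{1/2}\lambda$,
$$\|d_i\|_{n+\alpha}\lesssim\delta_q^{1/2}\lambda\,\ell^{1-n-\alpha}\qquad(1\le n\le N).$$
Lemma 4.3 provides $v_i$ on $[t_i,t_{i+2}]$ with $E(v_i)=0$, $v_i(t_i)=d_i$ and
$$\|v_i\|_{n+\alpha}\lesssim\lambda^{-\varepsilon/2}\tau^{-1}\ell^{1-n}\qquad(1\le n\le N).\tag{5.9}$$
By (5.3), the bound for $n=1$ also holds for $u_q$.

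For $i\ge1$ we have
$$\|d_i-u_q(t_i)\|_0\lesssim\delta_q^{1/2}(\ell\lambda)^M\le\delta_q^{1/2}\lambda^{-3}\le\tau r.\tag{5.10}$$
For $i=0$, (5.1) and (5.2) give
$$\|d_0-u_q(0)\|_{\alpha-1}\lesssim\ell_{q-1}^{1+\theta'-\alpha}\le\lambda^{-1-\beta(2b-1)-3\varepsilon}\le\tau r.$$
The difference $y=v_i-u_q$ solves
$$(\mathcal D+L_{u_q})y=-P(y\cdot\nabla v_i)-E(u_q).$$
Apply (4.5) with $n=-1$, and absorb the first term on the right using (3.5) and (5.9). Then interpolate with the $C^{1+\alpha}$ bound. This yields
$$\|v_i-u_q\|_{\alpha-1}\lesssim\tau r,\qquad\|v_i-u_q\|_\alpha\lesssim r^{1/2}.\tag{5.11}$$

For $i\ge1$, the field $z_i=v_i-v_{i-1}$ on $[t_i,t_{i+1}]$ has mean zero. It satisfies $\|z_i\|_{\alpha-1}\lesssim\tau r$ and $\|z_i\|_{N+\alpha}\lesssim\tau\delta_q\ell^{-N-1}$. By interpolation and the choice of $N$,
$$\|z_i\|_{n-1+\alpha}\lesssim\tau r\ell^{-n}(\delta_q/r)^{n/(N+1)}\le\tau\bar r\ell^{-n}\qquad(0\le n\le M+3).\tag{5.12}$$
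In particular, $\|z_i\|_{n+\alpha}\lesssim\bar r^{1/2}\ell^{-n}$ for $0\le n\le M+2$.

**Step 2. Gluing.** Let $\chi_i(t)=\chi((t-t_i)/\tau)$, where $\chi$ increases smoothly from $0$ to $1$ within $[1/3,2/3]$. Put $\bar u=v_0$ on $[0,\tau]$ and
$$\bar u=\chi_iv_i+(1-\chi_i)v_{i-1}\qquad\text{on }[t_i,t_{i+1}],\ i\ge1.$$
This field is regular and satisfies (5.9). Its residual vanishes on $[0,\tau]$, and on $[t_i,t_{i+1}]$ it is
$$E(\bar u)=\chi_i'z_i-\chi_i(1-\chi_i)P\operatorname{div}(z_i\otimes z_i).\tag{5.13}$$
Thus $\|E(\bar u)\|_{\alpha-1}\lesssim\bar r$.

For $j\ge1$, the energy of $v_j$ differs from that of $u_q$ by $O(r)$ on $[t_j,t_{j+2}]$, by (5.10) and (4.3). Moreover,
$$|\bar u|^2=\chi_i|v_i|^2+(1-\chi_i)|v_{i-1}|^2-\chi_i(1-\chi_i)|z_i|^2.$$
Consequently
$$\big|\|\bar u(t)\|_{L^2}^2-\|u_q(t)\|_{L^2}^2\big|\lesssim\bar r\qquad(t\ge t_*).\tag{5.14}$$

**Step 3. The stress in the moving frame.** Fix $i\ge1$ and work on $[t_{i-1},t_{i+2}]$ with base time $t_{i-1}$. Denote the corresponding transformations by $\varphi_i,G_i,V_{(i)}$. Let $\hat u$ be the field that Lemma 4.1 associates with $\bar u$. Put
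$$D_t=\partial_t+\hat u\cdot\nabla,\qquad\tilde z=V_{(i)}z_i.$$
By (2.3), (3.2) and $\tau^\gamma\le\kappa$, we have for every matrix field $F$
$$\|G_i^{-1}-\mathrm{Id}\|_{\mathcal A_N}\lesssim\kappa,\qquad\|\operatorname{div}(F\circ\varphi_i^{-1})-(\operatorname{div}F)\circ\varphi_i^{-1}\|_{\alpha-1}\lesssim\kappa\|F\|_\alpha.\tag{5.15}$$

Let $\mathcal Rf=D\Delta^{-1}f+(D\Delta^{-1}f)^T$ and $X=\mathcal R\tilde z$. Since $\tilde z$ is solenoidal with mean zero, $X$ is symmetric and trace-free, and $\operatorname{div}X=\tilde z$. Define
$$R_i=\chi_i'X-\chi_i(1-\chi_i)\big(\tilde z\otimes\tilde z-\tfrac13|\tilde z|^2\mathrm{Id}\big),$$
extended by zero outside $[t_i,t_{i+1}]$. Insert $z_i=(G_i^{-1}\tilde z)\circ\varphi_i^{-1}$ into (5.13) and use (5.12) and (5.15). Since $P$ annihilates gradients,
$$\Big\|E(\bar u)-\sum_iP\operatorname{div}(R_i\circ\varphi_i^{-1})\Big\|_{\alpha-1}\lesssim\kappa\bar r\le r_+.\tag{5.16}$$

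The stress $R_i$ is differentiable in time, and we claim that
$$\|R_i\|_n\lesssim\bar r\ell^{-n}\quad(0\le n\le M+1),\qquad\|D_tR_i\|_0\lesssim\bar r/\tau.\tag{5.17}$$
The first bound follows from (5.12). For the second, subtract the equations for $v_i$ and $v_{i-1}$ to get
$$(\mathcal D+L_{\bar u})z_i=-P\big(z_i\cdot\nabla[(1-\chi_i)v_i+\chi_iv_{i-1}]\big).$$
Lemma 4.1, (3.5) and (5.9) then give
$$\|D_t\tilde z\|_{n+\alpha}\lesssim\tau^{-1}\|z_i\|_{n+\alpha}\qquad(n=-1,0).$$
Since $X=\mathcal R\operatorname{div}X$, we also have
$$D_tX=\mathcal R\operatorname{div}D_tX+[\hat u\cdot\nabla,\mathcal R\operatorname{div}]X,\qquad(\operatorname{div}D_tX)_j=D_t\tilde z_j+\partial_p(X_{jl}\partial_l\hat u_p).$$
The entries of $\mathcal R\operatorname{div}$ are sums of entries of $Q$, so Lemma 3.1 controls the commutator. Therefore $\|D_tX\|_\alpha\lesssim\tau^{-1}\|z_i\|_{\alpha-1}\lesssim\bar r$, and (5.17) follows.

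**Step 4. The perturbation.** Fix nonzero functions $\omega_0,\omega_1\in C^\infty(\mathbb T^3;[0,1])$ with disjoint supports. Take time cutoffs with values in $[0,1]$ and derivatives $O(\tau^{-1})$ as follows:

- $\vartheta_i=1$ on $[t_i+\tau/3,\,t_i+2\tau/3]$, with support in $[t_i+\tau/4,\,t_i+3\tau/4]$;
- $\vartheta_i^+=1$ on $[t_i,t_{i+1}]$, with support in $[t_i-\tau/5,\,t_{i+1}+\tau/5]$.

Set
$$\eta_i=\vartheta_i+(1-\vartheta_i)\vartheta_i^+\omega_{i\bmod2},\qquad\nu(t)=\sum_{i\in\mathbb Z}\int\eta_i(t,x)^2\,dx.$$
Then $\nu\simeq1$, $|\nu'|\lesssim\tau^{-1}$, and $\eta_i=1$ on the support of $R_i$. At each time at most two of the $\eta_i$ are nonzero, and their supports are a fixed distance apart.

Fix a smooth Lipschitz map $\Theta:\mathbb R\to[1/(4K),4K]$ that is the identity on $[1/(3K),3K]$. Define
$$\rho(t)=\frac{\delta_{q+1}}{3\nu(t)}\,\Theta\Big(\frac{e(t)-\|\bar u(t)\|_{L^2}^2-\delta_{q+2}}{\delta_{q+1}}\Big).$$
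Since $\beta(2b+1)<1$, we have $|e'|\le K\Lambda\le K\delta_{q+1}/\tau$. With (4.3), this gives $\rho\simeq\delta_{q+1}$ and $|\rho'|\lesssim\delta_{q+1}/\tau$. By (5.5) and (5.14),
$$3\nu\rho=e-\|\bar u\|_{L^2}^2-\delta_{q+2}\qquad\text{on }[t_*,T].\tag{5.18}$$

For $i\ge1$, let $\Phi_i$ solve $D_t\Phi_i=0$ with $\Phi_i(t_{i-1})=\mathrm{id}$. It is the inverse of the flow of $\hat u$ and preserves volume. By (5.9) and Gronwall's inequality,
$$\|D(\Phi_i^{\pm1})-\mathrm{Id}\|_{n+\alpha}\lesssim\lambda^{-\varepsilon/2}\ell^{-n}\qquad(0\le n\le M+1).$$
Also, $D_tD\Phi_i=-D\Phi_iD\hat u=O(\tau^{-1})$. Define the vector amplitudes
$$a_{i,\xi}=\eta_i\,\rho^{1/2}\,\Gamma_\xi\big(D\Phi_i(\mathrm{Id}-R_i/\rho)D\Phi_i^T\big)\,(D\Phi_i)^{-1}\xi.$$
The argument of $\Gamma_\xi$ is within $O(\lambda^{-\varepsilon/2})$ of the identity. By (3.6) and (5.17),
$$\sum_\xi a_{i,\xi}\otimes a_{i,\xi}=\eta_i^2\rho\,\mathrm{Id}-R_i,\tag{5.19}$$
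$$\|a_{i,\xi}\|_n\lesssim\delta_{q+1}^{1/2}\ell^{-n}\quad(0\le n\le M+1),\qquad\|D_ta_{i,\xi}\|_0\lesssim\delta_{q+1}^{1/2}/\tau.\tag{5.20}$$
Finally, put
$$W_i=\sum_\xi a_{i,\xi}\,\psi_\xi(\mu\Phi_i),\qquad H_i=\big[(\mathrm{Id}-S_{8/\mu})(W_i\circ\Phi_i^{-1})\big]\circ\Phi_i,$$
$$w_i=V_{(i)}^{-1}PH_i,\qquad w=\sum_{i\ge1}w_i,\qquad u_{q+1}=\bar u+w.$$

Each $w_i$, extended by zero in time, is regular and solenoidal, has mean zero, and vanishes at $t=0$. Thus $u_{q+1}$ has constant mean and satisfies (5.2). Every equation above is solved forward in time, and every operation is continuous or a limit of Picard iterations. The construction is therefore causal.

**Step 5. Estimates for the waves.** The chain rule, (5.20) and Lemma 3.2 give
$$\|W_i\|_{n+\alpha}+\|H_i\|_{n+\alpha}+\|w_i\|_{n+\alpha}\lesssim\delta_{q+1}^{1/2}\mu^{n+\alpha}\qquad(0\le n\le M),\tag{5.21}$$
$$\|H_i\|_{\alpha-1}+\|w_i\|_{\alpha-1}+\tau\|D_tH_i\|_{\alpha-1}\lesssim\delta_{q+1}^{1/2}\mu^{\alpha-1}\le\tau r_+.\tag{5.22}$$
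For the term $D_tH_i$ we used that composition with $\Phi_i^{-1}$ turns $D_t$ into $\partial_t$. This derivative commutes with $S_{8/\mu}$ and acts only on the amplitudes.

Suppose that $\|a\|_n\lesssim A\ell^{-n}$ for $0\le n\le M$ and that $\psi$ has mean zero. Apply Lemma 3.2 to $a\circ\Phi_i^{-1}$ and use $\kappa^M\le\mu^{-1}$. This gives
$$\|a\,\psi(\mu\Phi_i)\|_{\alpha-1}\lesssim A\mu^{\alpha-1}.\tag{5.23}$$
The second bound of Lemma 3.2 likewise gives $\|H_i-W_i\|_\alpha\lesssim\delta_{q+1}^{1/2}\mu^{\alpha-1}$.

Since $\xi\cdot\nabla\psi_\xi=0$, we have
$$a_{i,\xi}\cdot\nabla[\psi_\xi(\mu\Phi_i)]=0.\tag{5.24}$$
Hence $\operatorname{div}W_i=\sum_\xi\psi_\xi(\mu\Phi_i)\operatorname{div}a_{i,\xi}$, and (5.23) yields
$$\|QW_i\|_\alpha\lesssim\|\operatorname{div}W_i\|_{\alpha-1}\lesssim\delta_{q+1}^{1/2}\mu^\alpha\kappa.$$
Now write
$$w_i\circ\varphi_i-W_i=(G_i^{-1}-\mathrm{Id})PH_i+P(H_i-W_i)-QW_i.$$
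Together with (5.15), these estimates give
$$\|w_i-W_i\circ\varphi_i^{-1}\|_\alpha\lesssim\delta_{q+1}^{1/2}\mu^\alpha\kappa.$$
The maps $\varphi_i$ move points by $O(\kappa)$, so the fields $W_i\circ\varphi_i^{-1}$ have disjoint supports. Therefore
$$\Big\|w\otimes w-\sum_i(W_i\otimes W_i)\circ\varphi_i^{-1}\Big\|_\alpha\lesssim\delta_{q+1}\mu^{2\alpha}\kappa\le r_+.\tag{5.25}$$

**Step 6. The new residual.** We have
$$E(u_{q+1})=(\mathcal D+L_{\bar u})w+P(w\cdot\nabla\bar u)+\big[E(\bar u)+P\operatorname{div}(w\otimes w)\big].\tag{5.26}$$
The projection $P$ commutes with $\mathcal D$, $L_{\bar u}$ and $V_{(i)}$. Thus Lemma 4.1 gives
$$(\mathcal D+L_{\bar u})w_i=PV_{(i)}^{-1}\big(D_tH_i+Z_{\bar u}H_i\big).$$
By (5.22), (3.5) and $\|\bar u\|_{1+\alpha}\lesssim\tau^{-1}$, the first two terms of (5.26) are $O(r_+)$ in $C^{\alpha-1}$.

For the bracket, (5.19) and the disjoint supports of the $\psi_\xi$ give
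$$W_i\otimes W_i=\eta_i^2\rho\,\mathrm{Id}-R_i+O_i,\qquad O_i=\sum_\xi(\psi_\xi^2-1)(\mu\Phi_i)\,a_{i,\xi}\otimes a_{i,\xi}.\tag{5.27}$$
By (5.24), the divergence of $O_i$ acts only on the amplitudes. Hence (5.23) gives $\|\operatorname{div}O_i\|_{\alpha-1}\lesssim\delta_{q+1}\mu^\alpha\kappa$. Since $\|O_i\|_\alpha\lesssim\delta_{q+1}\mu^\alpha$, it follows from (5.15) that
$$\|\operatorname{div}(O_i\circ\varphi_i^{-1})\|_{\alpha-1}\lesssim r_+.$$
The first term of (5.27) contributes a gradient, which $P$ removes. The second cancels $E(\bar u)$ up to the error (5.16). With (5.25) we obtain $\|E(u_{q+1})\|_{\alpha-1}\lesssim r_+$. By (5.8), condition (5.4) holds at level $q+1$.

**Step 7. Energy and derivatives.** By (3.1) and (5.22), $|\langle\bar u,w\rangle|\lesssim r_+$. Take traces in (5.25) and (5.27) and integrate. The maps $\varphi_i$ preserve volume, $R_i$ is trace-free, and $|\int\operatorname{tr}O_i|\lesssim r_+$ by (5.23). For $t\ge t_*$ the cutoffs with $i\le0$ vanish, so $\|w\|_{L^2}^2=3\nu\rho+O(r_+)$. By (5.18),
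$$e-\|u_{q+1}\|_{L^2}^2=\delta_{q+2}+O(r_+)\qquad\text{on }[t_*,T].$$
Together with (5.8), this gives (5.5) at level $q+1$.

For $1\le n\le M$, (5.7), (5.9) and (5.21) give
$$\|u_{q+1}\|_n\lesssim\delta_q^{1/2}\ell^{-n}+\delta_{q+1}^{1/2}\mu^{n+\alpha}\lesssim\lambda^{-\varepsilon/2}\delta_{q+1}^{1/2}\lambda_{q+1}^n.$$
This proves (5.3) for large $\lambda_0$. Finally, (5.6) follows from (5.11) and (5.21). ∎

### 5.3. Proof of Theorems 2.4(b) and 2.5

Let $\mathbf B$ be the Brownian rough path. For Theorem 2.4(b) put $\theta'=1/3$. For Theorem 2.5 put $T=1$ and $p=2/3$. Choose $K\ge1$ with $\mathbb P(\|\mathbf B\|_{[0,T]}<K)\ge p$, large enough also for the bounds on the data in Proposition 5.1. Define $\mathfrak t_0=0$ and
$$\mathfrak t_{j+1}=\inf\{t>\mathfrak t_j:\|\mathbf B\|_{[\mathfrak t_j,t]}\ge K\}\wedge(\mathfrak t_j+T).$$
Almost surely $\mathbf B$ is locally Hölder with an exponent larger than $\gamma$. Hence $\|\mathbf B\|_{[s,t]}$ is continuous in $t$ and tends to zero with $t-s$, locally uniformly. The $\mathfrak t_j$ are therefore strictly increasing stopping times that tend to infinity. Fix exponents $\theta'>\theta_1>\theta_2>\dots>\theta$.

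*The first interval in Theorem 2.4(b).* Stop $\mathbf B$ at $\mathfrak t_1$ and extend it constantly to $[-1,0]$. Extend $e$ to a positive $C^1$ function on $[-1,T]$; this extension is fixed before $K$ is chosen. Apply Proposition 5.1 on $[-1,T]$ with exponent $\theta_1$, initial value zero, $\Lambda=1$, and the energy prescribed on $[0,T]$. By causality, $u(0)$ is deterministic and $u$ is adapted. On $[0,\mathfrak t_1]$ it satisfies (4.6) and has energy $e$. We take $\mathfrak t=\mathfrak t_1$.

*The first interval in Theorem 2.5.* Apply Proposition 5.1 to the stopped path with exponent $\theta_1$, datum $u^{\rm in}$, $e_0=1$, $t_*=1/2$ and any $\Lambda\ge\Lambda_*$. Then $\|u(1)\|_{L^2}^2=\Lambda$ on the event $\{\mathfrak t_1=1\}$, whose probability is at least $2/3$. Different values of $\Lambda$ therefore give different laws, however the solutions are continued after $\mathfrak t_1$.

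*Continuation.* Suppose that $u$ has been constructed up to $\mathfrak t_j$, with values in $C^{\theta_j}$. Partition the probability space according to the integer $\lceil K+\|u(\mathfrak t_j)\|_{\theta_j}\rceil$, which is known at time $\mathfrak t_j$. On each part, apply Proposition 5.1 with this integer as the bound, exponents $\theta_{j+1}<\theta_j$, datum $u(\mathfrak t_j)$, $e_0=1$, $t_*=T/2$ and $\Lambda=\Lambda_*$. The driving path is $\mathbf B$ restarted at $\mathfrak t_j$ and stopped at $\mathfrak t_{j+1}$.

This extends $u$ to $[0,\mathfrak t_{j+1}]$. Causality preserves adaptedness, and the cocycle identity preserves (4.6). By induction we obtain an adapted process with paths in $C([0,\infty);C^\theta)$. It is a solution by Lemma 4.4. ∎

### 5.4. Proof of Theorem 2.4(a)

Let $H=S_\ell^2$, which has finite rank. Itô's formula, (2.1) and the skew-symmetry of $L_k$ give
$$d\langle Hu,u\rangle=2\langle S_\ell(u\otimes u),\nabla S_\ell u\rangle\,dt-\langle[H,L_k]u,u\rangle\,dB^k+\tfrac12\big\langle[[H,L_k],L_k]u,u\big\rangle\,dt.$$
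The commutator estimate of [4] reads
$$\|S_\ell(u\otimes u)-S_\ell u\otimes S_\ell u\|_0\lesssim\ell^{2\theta}\|u(t)\|_\theta^2.$$
Since $\langle S_\ell u\otimes S_\ell u,\nabla S_\ell u\rangle=0$, the first term is $O(\ell^{3\theta-1}\|u(t)\|_\theta^3)$. Its time integral tends to zero almost surely as $\ell\to0$.

The operators $H$, $0<\ell\le1$, form a bounded set in the pseudodifferential class $\Psi^0_{1,0}$. By the symbol calculus [21], commutation with the scalar operator $\sigma_k\cdot\nabla$, or with $A_{\sigma_k}\in\Psi^0_{1,0}$, preserves bounded subsets of this class. Thus $[H,L_k]$ and $[[H,L_k],L_k]$ are uniformly bounded on $L^2$. They tend to zero on smooth fields, and hence strongly on $L^2$.

Almost surely $\sup_{t\le T}\|u(t)\|_{L^2}<\infty$. By dominated convergence for Lebesgue and Itô integrals, the last two terms therefore tend to zero in probability, uniformly on $[0,T]$. Along a subsequence the convergence is almost sure. Since $\langle Hu(t),u(t)\rangle\to\|u(t)\|_{L^2}^2$ for every $t$, the energy is constant. ∎
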